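# Many-server scheduling on arbitrary networks: the preemptive and nonpreemptive Halfin–Whitt limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the limit of the optimal discounted cost of a multiclass, multi-pool many-server system, both with and without preemption. The only assumption on the network is the usual heavy traffic condition. Cycles, nonbasic activities and arbitrary service and abandonment rates are allowed, and the optimization is over all admissible policies. For linear and quadratic queue costs, finite variance of the interarrival times suffices. We also prove that a nonbasic activity can make the two limits differ, as predicted by Mandelbaum and Reiman, and that joint work conservation can be strictly suboptimal in the limit.

## 1. Previous results and what is new

Atar [2, Theorem 2], extending the single-pool result of [3], proved that the optimal discounted cost over *jointly work-conserving* (JWC) preemptive policies converges to the value $V$ of a diffusion control problem. He also constructed nonpreemptive policies whose limiting cost is at most $V$. For a running cost of growth order $m$, his theorem has four restrictions.

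1. All activities are basic, and they form a tree.
2. One of the following holds (his Assumption 3):
   - service rates depend only on the class or only on the pool, and there is no abandonment;
   - the tree has diameter at most 3, and $\theta_i\le\mu_{ij}$ on all activities;
   - the cost is bounded.
3. The lower bound covers only JWC policies. Nonpreemptive policies are in general not JWC.
4. Interarrival times need a moment of order greater than $2m$. Without preemption the order must exceed $6.7$ for linear costs and $11.6$ for quadratic costs, and a convexity or Hölder hypothesis is added.

Later optimality results treat special rate structures [5, 9, 12], or long-run average cost within restricted classes of preemptive policies [6, 8]. For networks with cycles, Atar, Mandelbaum and Shaikhet [4] discovered null controllability and left cost minimization for future study. Ata and Kaşıkaralar [7] recently derived the preemptive diffusion problem for a general network formally, and solved it numerically. To my knowledge, no convergence theorem was known for general networks.

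The new results are as follows.

- **Theorem 1** removes all four restrictions for a class of costs containing all positively weighted sums of powers of the queue lengths.
- **Theorem 2** stays in Atar's JWC setting. It removes Assumption 3 for costs coercive in the queues, needs only $\max(2,m)$ moments, and drops the convexity and Hölder hypotheses.
- **Theorem 3** shows by examples that the limits in Theorem 1 differ from each other, from $V$, and from the unrestricted formal limit.

Our policies are built from nearly optimal diffusion controls. We make no claim about the particular HJB feedback policies of [2].

## 2. Model and results

We write $|\cdot|$ for the $\ell^1$ norm, $f^*(t)=\sup_{s\le t}|f(s)|$, and $\int f$ for the function $t\mapsto\int_0^tf$. Constants $C$ do not depend on $n$, which is taken large.

### The queueing system

There are finitely many classes $i$ and pools $j$, and a set $\mathcal E$ of activities $a=(i,j)$. Pool $j$ has $N^n_j$ servers. The arrival process $A_i^n$ is a renewal process with interarrival times $v_i(k)/\lambda_i^n$, where the $v_i(k)$ are positive and i.i.d. with mean 1 and variance $\sigma_i^2$. The processes $S_a^n$ and $R_i^n$ are Poisson with rates $\mu_a^n$ and $\theta_i^n$. All these primitives are independent.

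The queue lengths $Q_i$ and the numbers in service $B_a$ are nonnegative integers. They satisfy $\sum_iB_{ij}\le N_j^n$ and
$$Q_i+\sum_jB_{ij}=Q_i(0-)+\sum_jB_{ij}(0-)+A^n_i-\sum_jS^n_{ij}\Big(\int B_{ij}\Big)-R^n_i\Big(\int Q_i\Big),$$
with deterministic initial values. A *policy* is a càdlàg process $B$ satisfying these relations. It is *nonpreemptive* if each $B_a+S_a^n(\int B_a)$ is nondecreasing, including from $0-$ to $0$.

Admissibility is as in [2, Definition 2]. Let $\mathcal F^n_t$ be generated by the arrivals, completions, abandonments and $B$ up to time $t$. Let $\mathcal G_t^n$ be generated by the unused parts of the primitives. These are the increments of $S_a^n$ after $\int_0^tB_a$, of $R_i^n$ after $\int_0^tQ_i$, and of $A_i^n$ after its first jump time $\tau_i(t)\ge t$. A policy is *admissible* if, for every $t$, $\mathcal F_t^n$ and $\mathcal G_t^n$ are independent and the unused parts of $S_a^n,R_i^n$ have their original laws.

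The policies we construct act only at arrivals, departures and finitely many deterministic times. They use the observed history and an independent uniform variable $U$. Such policies are admissible. Indeed, given the arrivals and $U$, lack of memory at successive decision times and at $t$ shows that the unused Poisson processes are fresh. The interarrival times after $\tau_i(t)$ are independent of the earlier ones and of $(S^n,R^n,U)$. By Fubini's theorem, $U$ can be fixed at the end without increasing the cost.

### Scaling

Assume
$$\lambda_i^n/n\to\lambda_i>0,\quad N_j^n/n\to\nu_j>0,\quad \mu_a^n=\mu_a+O(n^{-1/2})\text{ with }\mu_a>0,\quad\theta_i^n\to\theta_i\ge0.$$
We impose the heavy traffic condition of [2, 10], in an equivalent form.

**(HT)** Exactly one $\psi^\circ\in\mathbb R_+^{\mathcal E}$ satisfies $\sum_j\mu_{ij}\psi^\circ_{ij}=\lambda_i$ for all $i$ and $\sum_i\psi^\circ_{ij}\le\nu_j$ for all $j$. Moreover $\sum_i\psi^\circ_{ij}=\nu_j$ for all $j$.

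Activities with $\psi_a^\circ>0$ are *basic*, and $\mathcal E_0$ denotes the set of nonbasic ones. Every class and every pool has a basic activity. Put $b^n_{ij}=\psi^\circ_{ij}N_j^n/\nu_j$ and assume
$$\ell_i^n:=n^{-1/2}\Big(\lambda_i^n-\sum_j\mu_{ij}^nb_{ij}^n\Big)\to\ell_i.$$
The scaling assumptions of [2] imply all of these, and give $b^n=n\psi^\circ+o(\sqrt n)$.

The scaled state is $\xi^n=(Y^n,\Psi^n)=n^{-1/2}(Q,B-b^n)$. It lies in the closed convex cone
$$\mathcal K=\Big\{(y,\psi):\ y\ge0,\quad \sum_i\psi_{ij}\le0\ \text{ for all }j,\quad\psi_a\ge0\ \text{ for }a\in\mathcal E_0\Big\}.$$
For any $\xi=(y,\psi)$, write $x_i=y_i+\sum_j\psi_{ij}$ for the head counts and $z_j=-\sum_i\psi_{ij}$ for the idleness. Capital letters denote the corresponding processes. Assume $\xi^n(0-)\to\xi^0=(y^0,\psi^0)$, with head counts $x^0$.

Define
$$(\Phi\xi)_i=X_i+\int\Big(\theta_iY_i+\sum_j\mu_{ij}\Psi_{ij}\Big),$$
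and define $\Phi^n$ in the same way with $\theta^n,\mu^n$. Let $\hat A_i^n(t)$, $\hat S_a^n(t)$, $\hat R_i^n(t)$ be $n^{-1/2}$ times $A_i^n(t)-\lambda_i^nt$, $S_a^n(nt)-n\mu_a^nt$, $R_i^n(nt)-n\theta_i^nt$, respectively. The dynamics become
$$\Phi^n\xi^n=w^n,\qquad w^n(t)=X^n(0-)+\ell^nt+W^n(t),\tag{1}$$
where
$$W_i^n=\hat A_i^n-\sum_jM_{ij}^n-\hat R_i^n\Big(\frac1n\int Q_i\Big),\qquad M_a^n=\hat S_a^n\Big(\frac1n\int B_a\Big).$$
Under a nonpreemptive policy, for $a\in\mathcal E_0$,
$$\Psi_a^n+\mu_a^n\int\Psi_a^n=\Psi_a^n(0-)+H_a^n-M_a^n,\tag{2}$$
where $\sqrt nH_a^n$ counts admissions to service. Thus $H_a^n$ is nonnegative and nondecreasing.

### Costs

Fix $\gamma>0$ and $m\ge1$. Throughout we assume
$$\mathbb E\,v_i(1)^{\max(2,m)}<\infty,$$
and that $L:\mathcal K\to[0,\infty)$ is continuous with $L(\xi)\le C(1+|\xi|^m)$. Put
$$J(\xi)=\mathbb E\int_0^\infty e^{-\gamma t}L(\xi(t))\,dt,\qquad \|f\|_T^m=\mathbb E\int_0^Te^{-\gamma t}|f(t)|^m\,dt,\qquad\|f\|=\lim_{T\to\infty}\|f\|_T.$$
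Let $V^n_{\rm P}$ be the infimum of $J(\xi^n)$ over all admissible policies. Let $V_{\rm N}^n$ be the infimum over the nonpreemptive ones.

The following conditions are used only where stated.

- **(L1)** For each $\varepsilon>0$ there is $C_\varepsilon$ with $L(\xi')\le(1+\varepsilon)L(\xi)+\varepsilon+C_\varepsilon|\xi'-\xi|^m$ for $\xi,\xi'\in\mathcal K$.
- **(L2)** $\inf\{L(y,\psi):|y|\ge r\}\to\infty$ as $r\to\infty$.
- **(L3)** $L(y,\psi)\ge c|y|^m-C$ for some $c>0$.

Condition (L1) holds for any finite sum of terms $h^\alpha$ with $h\ge0$ Lipschitz and $0<\alpha\le m$. So (L1) and (L2) hold for $\sum_ic_iy_i^{\alpha_i}+\sum_jd_jz_j^{\beta_j}$ whenever $c_i>0$, $d_j\ge0$ and the exponents lie in $(0,m]$.

### The limit problems

Let $W$ be a driftless Brownian motion with covariance $\operatorname{diag}(\lambda_i(1+\sigma_i^2))$, relative to some filtration. Put $w(t)=x^0+\ell t+W(t)$.

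A *P-control* is a progressive $\mathcal K$-valued process $\xi$ such that
$$\Phi\xi=w\quad\text{and}\quad\|\xi\|<\infty.$$
An *N-control* is a P-control such that, for every $a\in\mathcal E_0$,
$$t\mapsto e^{\mu_at}\Psi_a(t)\ \text{ is nondecreasing and at least }\psi_a^0.\tag{3}$$
Thus a nonbasic population can be raised instantly, but falls only through service. Let $V_{\rm P}$ and $V_{\rm N}$ be the infima of $J$ over these two classes, over all filtered probability spaces.

**Theorem 1.** Assume (L1). Assume also either (L3), or (L2) together with $\theta^n=\theta+O(n^{-1/2})$. Then, for every network satisfying (HT),
$$\lim_nV_{\rm P}^n=V_{\rm P}<\infty,\qquad\lim_nV_{\rm N}^n=V_{\rm N}<\infty.$$
In particular, the two problems are asymptotically equivalent whenever all activities are basic.

Next let $\mathcal K_0=\{\xi\in\mathcal K:|y|\wedge|z|=0\}$. A policy is *JWC* if no server idles while a customer it can serve waits, and $\xi^n\in\mathcal K_0$ whenever the customers present can be so arranged. Let $V^n_{\rm JWC}$ be the optimal cost over admissible JWC policies. On a tree with $\mathcal E_0=\emptyset$, Atar's value $V$ is the infimum of $J$ over progressive $\mathcal K_0$-valued solutions of $\Phi\xi=w$, with no condition on $\|\xi\|$.

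**Theorem 2.** Suppose all activities are basic and form a tree. Assume either (L3) or Atar's Assumption 3. Then
$$\lim_nV^n_{\rm JWC}=V,\qquad\limsup_nV_{\rm N}^n\le V.$$

**Theorem 3.** Each of the following occurs in a system with two classes and two pools satisfying the hypotheses of Theorem 1.

(a) $V_{\rm P}<V_{\rm N}$, with $L=|y|$, in the Mandelbaum–Reiman network [2, Example 1].

(b) $V_{\rm P}=V_{\rm N}<V$, with $L=|y|^2$, under Assumptions 1–3 of [2].

(c) $V_{\rm P}\ge1$, with $L=|y|$, although the infimum becomes $0$ if the condition $\|\xi\|<\infty$ is dropped.

Theorem 1 thus justifies the formal problem of [7] once an integrability condition is added, and (c) shows that this condition cannot simply be omitted.

## 3. Preliminaries

**Lemma 1.** Suppose real functions satisfy $f=g-\int h$ and $h\operatorname{sgn}f\ge-\kappa$, where $\kappa\ge0$. Then $|f(t)|\le2g^*(t)+\kappa t$.

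*Proof.* Suppose $f(t)>0$. Subtract from the equation at $t$ the equation at times $s\le t$ with $f(s)\le0$, and let $s$ approach the supremum of such times. If there is no such time, use the equation at $t$ directly. The case $f(t)<0$ is symmetric. ∎

**Lemma 2 (corrector).** For every càdlàg $d$ there is a $\mathcal K$-valued càdlàg $\zeta$, depending nonanticipatively on $d$, with $\Phi\zeta=d$, $|\zeta|\le Cd^*$, and zero nonbasic coordinates.

*Proof.* For each class $i$ choose a basic activity $a(i)$ of that class, and solve the Lipschitz equation
$$f_i=d_i-\int(\theta_if_i^+-\mu_{a(i)}f_i^-).$$
Put $Y_i=f_i^+$, $\Psi_{a(i)}=-f_i^-$, and all other coordinates zero. Lemma 1 gives the bound. ∎

Take $d=w-\Phi\xi^0$, regarding $\xi^0$ as a constant path. Then $\xi^0+\zeta$ is an N-control, so $V_{\rm P}\le V_{\rm N}<\infty$.

**Lemma 3.** There are nondecreasing processes $\Lambda^n\ge1$, depending only on the primitives, such that under every policy
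$$(w^n)^*(t)+(W^n)^*(t)+(M^n)^*(t)+n^{-1/2}(1+t)(\xi^n)^*(t)\le\Lambda^n(t).$$
Moreover $\mathbb E\Lambda^n(t)^m\le C(1+t)^{2m}$, and $\{\Lambda^n(t)^m\}_n$ is uniformly integrable for each $t$.

*Proof.* Let $p=\max(2,m)$ and fix a class. Let $\vartheta(t)$ be one plus the number of renewals of the sequence $v(k)$ by time $t$. It is a stopping time for that sequence, and $\mathbb E\vartheta(t)^q\le C_q(1+t)^q$ for all $q\ge1$. Also
$$\sup_{s\le t}|\vartheta(s)-1-s|\le1+\max_{k\le\vartheta(t)}\Big|\sum_{l\le k}(v(l)-1)\Big|.$$
For centered variables $\chi_l=\chi(v(l))$, the Burkholder–Rosenthal inequality gives
$$\mathbb E\max_{k\le\vartheta(t)}\Big|\sum_{l\le k}\chi_l\Big|^q\le C_q\,\mathbb E|\chi_1|^q\,\mathbb E\vartheta(t)^{q/2},\qquad q\ge2.$$
Hence $\mathbb E(\hat A^n)^*(t)^p\le C(1+t)^{p/2}$. Split $v-1$ into a bounded centered part and a centered part of small $L^p$ norm. Applying the inequality to these parts with $q=2p$ and $q=p$, respectively, proves uniform integrability.

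The Poisson processes satisfy the moment bound for every exponent. Finally, $B_a/n\le C$ and $Q_i/n\le C+A_i^n/n$. These inequalities bound $n^{-1/2}\xi^n$ and all the time changes in (1). Since $R^n$ is independent of $A^n$, conditioning on $A^n$ finishes the proof. ∎

By Lemma 3 and dominated convergence,
$$(f^n)^*\le C\Lambda^n\ \text{ and }\ (f^n)^*(t)\xrightarrow{\mathbb P}0\text{ for all }t\quad\Longrightarrow\quad\|(f^n)^*\|\to0.\tag{4}$$

We say that a sequence of policies has property **(F)** on $[0,T]$ if $n^{-1/2}(\int\xi^n)^*(T)\to0$ in probability. The scaled primitives converge jointly to independent Brownian motions. So (F) implies that, uniformly on $[0,T]$ in probability,
$$W_i^n(t)-\Big[\hat A_i^n(t)-\sum_j\hat S_{ij}^n(\psi_{ij}^\circ t)\Big]\to0,\qquad M_a^n\to0\quad(a\in\mathcal E_0).\tag{5}$$
In particular $(U,W^n)\Rightarrow(U,W)$ on $[0,T]$, with $U$ independent of $W$.

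The scaled states need not be tight in a general network [4]. The next lemma replaces tightness. It shows that a slightly delayed policy is nonanticipating for an exact Brownian motion.

**Lemma 4 (delayed coupling).** Suppose a sequence of admissible policies satisfies (F) for every $T$. Fix $\delta>0$. On an extension of the probability space there are a filtration $(\mathcal H_t^n)$ and an $(\mathcal H_t^n)$-Brownian motion $\bar W^n$, distributed as $W$, such that
$$\mathcal F^n_{t-\delta}\subset\mathcal H_t^n\quad(t\ge\delta),\qquad\|(\bar W^n-W^n)^*\|\to0.$$

*Proof.* Fix $k\ge0$. For $u\in[0,\delta]$ put $\Delta_k(u)=W^n(k\delta+u)-W^n(k\delta)$ and
$$\Gamma_i(u)=\hat A_i^n(\tau_i+u)-\hat A_i^n(\tau_i)-\sum_j\big[\hat S_{ij}^n(T_{ij}+\psi_{ij}^\circ u)-\hat S_{ij}^n(T_{ij})\big].$$
Here $\tau_i=\tau_i(k\delta)$ and $T_{ij}=n^{-1}\int_0^{k\delta}B_{ij}$. The path $\Gamma$ is $\mathcal G_{k\delta}^n$-measurable, hence independent of $\mathcal F_{k\delta}^n$.

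In probability, $\tau_i\to k\delta$ and $T_{ij}\to\psi^\circ_{ij}k\delta$. So (5) shows that $\Gamma-\Delta_k\to0$ uniformly in probability, and that $\Gamma\Rightarrow W|_{[0,\delta]}$.

By Skorokhod's representation and the transfer theorem [11, Theorem 6.10], there is a Brownian path $\beta$, a function of $\Gamma$ and an independent uniform variable, with $\beta-\Gamma\to0$ uniformly in probability. This path is independent of $\mathcal F^n_{k\delta}$.

Using a fresh uniform variable $U_k$, sample $\beta_k$ from the conditional law of $\beta$ given $\mathcal F^n_{(k+1)\delta}$. Then $\beta_k$ and $\beta$ have the same joint law with $\mathcal F^n_{(k+1)\delta}$. So $\beta_k$ is Brownian, it is independent of $\mathcal F_{k\delta}^n$, and $\beta_k-\Delta_k\to0$ uniformly in probability.

Put $\mathcal H^{(k)}=\mathcal F^n_{k\delta}\vee\sigma(U_0,\dots,U_{k-1})$. Then $\beta_k$ is independent of $\mathcal H^{(k)}$ and is $\mathcal H^{(k+1)}$-measurable. Concatenate the $\beta_k$ to form $\bar W^n$, and set
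$$\mathcal H_t^n=\mathcal H^{(k)}\vee\sigma(\beta_k(u):u\le t-k\delta),\qquad k\delta\le t<(k+1)\delta.$$
This gives the Brownian property and the inclusion of $\sigma$-fields. It also gives $(\bar W^n-W^n)^*(t)\to0$ in probability for every $t$. Convergence in norm follows as in (4), using the majorant $\Lambda^n+(\bar W^n)^*$. ∎

## 4. The lower bound

We first show that bounded cost rules out deviations on the fluid scale. This is where the uniqueness in (HT) is used.

**Lemma 5.** Under (L2), every sequence of policies with bounded costs satisfies (F) for all $T$.

*Proof.* By (L2), $n^{-1/2}Y^n\to0$ in measure on $[0,T]\times\Omega$ for each $T$. By Lemma 3,
$$\mathbb E\int_0^\infty e^{-st}n^{-1/2}|Y^n(t)|\,dt\to0\qquad\text{for every }s>0.$$
This proves the $Y$ part of (F).

Write $\tilde f(s)=n^{-1/2}\int_0^\infty e^{-st}f(t)\,dt$. Transforming (1) gives
$$(s+\theta_i^n)\tilde Y_i^n(s)+\sum_j(s+\mu_{ij}^n)\tilde\Psi_{ij}^n(s)=s\,\tilde w_i^n(s).$$
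The first term and the right side tend to $0$ in $L^1$. The vector $\tilde\Psi^n(s)$ lies in the closed convex cone $\mathcal K'=\{\psi:(0,\psi)\in\mathcal K\}$.

Suppose $\psi\in\mathcal K'$ and $\sum_j\mu_{ij}\psi_{ij}=0$ for all $i$. Then $\psi^\circ+\varepsilon\psi$ satisfies the constraints in (HT) for small $\varepsilon>0$, so $\psi=0$. By compactness of the unit sphere of $\mathcal K'$, there are $c,s_0>0$ such that, for large $n$,
$$\sum_i\Big|\sum_j(s+\mu_{ij}^n)\psi_{ij}\Big|\ge c|\psi|,\qquad\psi\in\mathcal K',\ 0<s\le s_0.$$
Hence $\tilde\Psi^n(s)\to0$ in probability for $0<s\le s_0$.

The processes $n^{-1/2}\int\Psi^n$ are uniformly Lipschitz, hence tight. The Laplace transform of any weak limit vanishes almost surely at all rational $s\in(0,s_0]$. By analyticity and uniqueness of Laplace transforms, the limit is zero. ∎

**Proof of the lower bounds in Theorem 1.** Consider either problem. Take admissible policies whose costs are bounded along a subsequence, and work along it. Then (F) holds. We turn $\xi^n$ into an exact diffusion control with almost the same cost.

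*Step 1: enforce (3).* In the preemptive problem put $\eta^n=0$. In the nonpreemptive problem, define $\eta_a^n$ for $a\in\mathcal E_0$ by
$$\eta_a^n+\mu_a\int\eta_a^n=\psi_a^0-\Psi_a^n(0-)+(\mu_a^n-\mu_a)\int\Psi_a^n+M_a^n.$$
Adding this to (2) and solving gives
$$e^{\mu_at}(\Psi_a^n+\eta_a^n)(t)=\psi_a^0+\int_{[0,t]}e^{\mu_as}\,dH_a^n(s).$$
For each such $a$, also subtract $|\eta_a^n|$ from one basic activity at the same pool. Let $\eta^n$ be the total perturbation.

Then $\xi'=\xi^n+\eta^n$ is adapted and $\mathcal K$-valued, and it satisfies (3) in the nonpreemptive case. Since $\mu^n-\mu=O(n^{-1/2})$, Lemma 1, (F), (4) and (5) give $\|(\eta^n)^*\|\to0$.

Next,
$$\Phi\xi'-w^n=(\Phi-\Phi^n)\xi^n+\Phi\eta^n.$$
The terms $(\mu-\mu^n)\int\Psi^n$ are covered by (F) and (4). So are the terms $(\theta-\theta^n)\int Y^n$ when $\theta^n-\theta=O(n^{-1/2})$. Young's inequality gives $\|\int|f|\,\|\le(m/\gamma)\|f\|$. This handles $\Phi\eta^n$. It also handles the $\theta$ terms under (L3), because $\|Y^n\|$ is then bounded. Therefore
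$$\|(\Phi\xi'-w^n)^*\|\to0.\tag{6}$$

*Step 2: delay.* Fix $\delta>0$ and apply Lemma 4. Set $\xi''(t)=\xi^0$ for $t<\delta$ and $\xi''(t)=\xi'(t-\delta)$ for $t\ge\delta$. This process is $(\mathcal H_t^n)$-adapted and $\mathcal K$-valued, and the delay preserves (3). Put
$$d^n(t)=x^0+\ell t+\bar W^n(t)-\Phi\xi''(t).$$
We have $\Phi\xi''(t)=x^0+O(\delta)$ for $t<\delta$, and $\Phi\xi''(t)=\Phi\xi'(t-\delta)+O(\delta)$ afterwards. By (6) and Lemma 4,
$$\limsup_n\|(d^n)^*\|\le C\delta+\big\|\big(W-W((\cdot-\delta)^+)\big)^*\big\|.$$
The right side tends to $0$ with $\delta$.

*Step 3: correct.* Let $\zeta^n$ be given by Lemma 2 for $d^n$. Since $\mathcal K$ is a convex cone, $\xi''+\zeta^n$ is $\mathcal K$-valued. It solves the limit equation driven by $\bar W^n$. Its norm is finite because $\|\xi^n\|\le\sqrt n\|\Lambda^n\|$. So it is a P-control, and an N-control in the nonpreemptive case. By (L1),
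$$J(\xi''+\zeta^n)\le(1+\varepsilon)\big(\delta L(\xi^0)+J(\xi^n)\big)+\varepsilon/\gamma+C_\varepsilon(\|\eta^n\|+\|\zeta^n\|)^m.$$
Let $n\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. This yields $\liminf V_{\rm P}^n\ge V_{\rm P}$ and $\liminf V_{\rm N}^n\ge V_{\rm N}$. ∎

## 5. The upper bound

The following proposition completes the proof of Theorem 1. It uses none of (L1)–(L3).

**Proposition 6.** $\limsup V_{\rm P}^n\le V_{\rm P}$ and $\limsup V_{\rm N}^n\le V_{\rm N}$.

The idea of blocking overpopulated activities, and of bounding deficits by excesses, comes from [2, Section 2.6 and Lemma 5]. We apply it to targets that are revised only finitely often.

*Proof.* Fix a control $\xi$ of the relevant type, $T\ge1$ and $\varepsilon>0$.

*Step 1: a simple target.* Call a process on $[0,T]$ *simple* if it is constant on the intervals $[t_k,t_{k+1})$ of a finite deterministic grid, and its value there is a bounded continuous function of $U$ and finitely many values of $W$ on $[0,t_k]$. Here $U$ is uniform and independent of $W$.

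Any progressive $h$ with $\|h\|_T<\infty$ can be approximated in this norm by simple processes, on an extension of the space. We recall the standard argument.

1. Approximate $h$ by a bounded adapted step process with values $h_k$.
2. The conditional law of $h_k$ given $(W,h_0,\dots,h_{k-1})$ depends on $W$ only through $W|_{[0,t_k]}$. Successive sampling and [11, Corollary 6.11] therefore represent $h_k$ as a measurable function of $(U,W|_{[0,t_k]})$.
3. Approximate these functions in $L^m$ by bounded continuous cylinder functions.

Put $\omega_a=\mu_a$ if $a\in\mathcal E_0$ and the problem is nonpreemptive, and $\omega_a=0$ otherwise. Apply the approximation to $h_a(t)=e^{\omega_at}\Psi_a(t)$, obtaining a simple process $h'$.

We can keep $h'_a\ge0$ for $a\in\mathcal E_0$ by taking positive parts. In the nonpreemptive case we can also keep $h'_a$ nondecreasing and at least $\psi_a^0$. To do so, use truncated left-endpoint values in item 1, which converge by monotonicity and dominated convergence. After item 3, take running maxima starting from $\psi_a^0$.

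Put $\varphi_a(t)=e^{-\omega_at}h'_a(t)$, and define $\check\xi=(\check Y,\varphi)$ by $\Phi\check\xi=w$. This is a scalar linear equation for each $\check Y_i$, and $\|\check Y-Y\|_T\le C_T\|\varphi-\Psi\|_T$. So we may arrange that
$$\|\check\xi-\xi\|_T\le\varepsilon.$$
The process $\check\xi$ need not lie in $\mathcal K$.

*Step 2: the policy.* By (1), the controller knows $W^n(t)$ before acting at time $t$. Define $\varphi^n$ from $(U,W^n)$ by the formula that defines $\varphi$ from $(U,W)$. Define $\check\xi^n=(\check Y^n,\varphi^n)$ by $\Phi^n\check\xi^n=w^n$. Set the caps
$$c_a(t)=\lceil b_a^n+\sqrt n\,\varphi_a^n(t)\rceil,$$
which are nonnegative for large $n$.

The *cap rule* is as follows. As long as some activity $(i,j)$ has a waiting customer, an idle server and $B_{ij}<c_{ij}$, start a service on it, breaking ties in a fixed order. In the preemptive problem, first return any customers in excess of the caps to their queues. Caps do not increase between grid times, so actions occur only at arrivals, departures and grid times.

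*Step 3: the excess vanishes.* Constants in this step may depend on the target. Let
$$\rho^n=\sum_a(\Psi_a^n-\varphi_a^n)^+.$$
An admission leaves $\Psi_a^n\le\varphi_a^n+n^{-1/2}$. Hence $\Psi_a^n\le C$ and $\rho^n\le C$ on $[0,T]$. We claim that
$$\|\rho^n\|_T\to0.\tag{7}$$
With preemption, $\rho^n\le Cn^{-1/2}$. Without preemption, it suffices to prove convergence in probability at each $t\in(t_k,t_{k+1})$.

Let $a$ be basic, and suppose $B_a(t)>c_a(t)$. The cap is constant on $[t_k,t]$, so $B_a$ exceeded it throughout this interval and there were no admissions. There were thus at most $C\sqrt n$ completions in $(t_k,t]$. On the other hand, $B_a\ge n\psi_a^\circ/2$ there, so the number of completions is at least
$$\tfrac12n\mu_a^n\psi_a^\circ(t-t_k)-2\sqrt n\Lambda^n(T).$$
The probability that both bounds hold tends to zero.

Let $a$ be nonbasic and put $f=\Psi_a^n-\varphi_a^n$. There are no admissions while $f>n^{-1/2}$. Also $\varphi_a^n+\mu_a\int\varphi_a^n$ is nondecreasing and at least $\psi_a^0$. Use (2) from the last time at which $f\le n^{-1/2}$, or from time $0-$. This gives
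$$f(t)\le n^{-1/2}+|\Psi_a^n(0-)-\psi_a^0|+CT|\mu_a^n-\mu_a|+2(M_a^n)^*(T).$$
Finally, $(M_a^n)^*(T)\le(\hat S_a^n)^*(CT/\sqrt n)\to0$ in probability. This proves (7).

*Step 4: tracking.* Put $D=\Psi^n-\varphi^n$ and $r^n=\operatorname{dist}(\check\xi^n,\mathcal K)$. If $D_{ij}<0$, the cap rule leaves two possibilities.

- Pool $j$ is full. Then $\sum_{i'}D_{i'j}=-\sum_{i'}\varphi^n_{i'j}\ge-r^n$.
- Queue $i$ is empty. Then $\sum_{j'}D_{ij'}=X_i^n-\check X_i^n+\check Y_i^n\ge-|X^n-\check X^n|-r^n$.

In both cases $D_{ij}\ge-\rho^n-r^n-|X^n-\check X^n|$. Thus
$$|\xi^n-\check\xi^n|\le C(\rho^n+r^n+|X^n-\check X^n|).$$
Since $\Phi^n(\xi^n-\check\xi^n)=0$, Gronwall's inequality gives
$$|\xi^n-\check\xi^n|\le C(\rho^n+r^n)+C_T\int(\rho^n+r^n)\quad\text{on }[0,T].\tag{8}$$
The constants in (8) do not depend on the target.

For the fixed target, $r^n\le|\check\xi^n|\le C\Lambda^n(T)$ on $[0,T]$. By (8), $|\xi^n|\le C\Lambda^n(T)$ as well, so (F) holds on $[0,T]$. Hence $(U,W^n)\Rightarrow(U,W)$. In a Skorokhod representation, $\check\xi^n\to\check\xi$ uniformly, and also in $\|\cdot\|_T$ by Lemma 3. In particular $\limsup_n\|r^n\|_T\le\varepsilon$.

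Let $\pi_T[f]$ be the law of $(\tau,f(\tau))$, where $\tau$ is independent and uniform on $[0,T]$. By (7) and (8), the order-$m$ Wasserstein distance between $\pi_T[\xi^n]$ and $\pi_T[\xi]$ has limit superior at most $C_T\varepsilon$. A diagonal choice of targets now gives policies with
$$\pi_T[\xi^n]\to\pi_T[\xi]\quad\text{in the order-}m\text{ Wasserstein distance}.\tag{9}$$
So their costs on $[0,T]$ converge to that of $\xi$, and $\|\xi^n\|_T\to\|\xi\|_T$.

*Step 5: the tail.* Choose deterministic times $s_n\in[T/2,T]$ with
$$e^{-\gamma s_n}\mathbb E|\xi^n(s_n)|^m\le2(\|\xi\|^m+1)/T.$$
Starting from the state $\xi^n(s_n)$, switch to the nonpreemptive cap rule with $\varphi^n=0$. Put $\kappa=1+|\xi^n(s_n)|$. From then on $\Psi_a^n\le\kappa$ for every $a$.

If $Y_i^n>0$, then for each activity $(i,j)$ either $\Psi^n_{ij}\ge0$ or pool $j$ is full, so $\Psi^n_{ij}\ge-C\kappa$. If $Y_i^n=0$, then $\sum_j\Psi^n_{ij}=X_i^n$. In all cases,
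$$-(X_i^n)^--C\kappa\le\Psi_{ij}^n\le\kappa,\qquad0\le Y_i^n\le(X_i^n)^++C\kappa.$$
Consequently $(\theta_i^nY_i^n+\sum_j\mu_{ij}^n\Psi_{ij}^n)\operatorname{sgn}X_i^n\ge-C\kappa$. Lemma 1 yields
$$|\xi^n(t)|\le C(1+t-s_n)\big(|\xi^n(s_n)|+\Lambda^n(t)\big),\qquad t>s_n,\tag{10}$$
with $C$ independent of $T$. The cost after $s_n$ is therefore at most
$$C(\|\xi\|^m+1)/T+C\int_{T/2}^\infty e^{-\gamma t}(1+t)^{3m}\,dt.$$
Let $n\to\infty$ and then $T\to\infty$. The limit superior of the optimal costs is at most $J(\xi)$. ∎

## 6. Proof of Theorem 2

On a tree, $\psi$ is a linear function of $(x-y,z)$ [2, Lemma 1]. So the points of $\mathcal K_0$ can be written as $\Xi(x,u)$, where $u=(u',u'')$ ranges over a product $\mathbb U$ of two simplices and
$$y=\Big(\sum_ix_i\Big)^+u',\qquad z=\Big(\sum_ix_i\Big)^-u''.$$
The map $\Xi$ is continuous, Lipschitz in $x$ uniformly in $u$, and zero at $x=0$. Each progressive $\mathbb U$-valued process determines a unique solution of $\Phi\Xi(X,u)=w$. We call these solutions *JWC controls*.

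By [2, Lemma 3] there is $\alpha>0$ with the following property. When $|X^n|\le\alpha\sqrt n$, every point of $\mathcal K_0$ with head counts $X^n$, and with $\sqrt n\,y$ and $\sqrt n\,z$ integer, is a feasible arrangement. Outside this ball, $|\Psi^n|\le C\sqrt n\le C|X^n|$. Thus every JWC policy satisfies $|\xi^n|\le C|X^n|$, and Gronwall's inequality gives
$$(\xi^n)^*(T)\le C_T\Lambda^n(T).\tag{11}$$
So (F) holds, and the probability of leaving the ball by time $T$ tends to zero. Likewise, JWC controls satisfy $\xi^*(T)\le C_Tw^*(T)$.

*Step 1: a safe control.* Fix an activity $a_0=(i_0,j_0)$. The *safe control* puts all queueing at $i_0$ and all idleness at $j_0$; compare [1]. We claim that under it,
$$\Phi\xi=g\quad\Longrightarrow\quad|\xi|\le Cg^*,\tag{12}$$
and that the same holds for $\Phi^n$.

Root the tree at the edge $a_0$. We show inward from the leaves that $|\Psi_a|+|\int\Psi_a|\le Cg^*$ for $a\ne a_0$. At a pool other than $j_0$, the incident coordinates sum to zero, which bounds the parent edge. At a class other than $i_0$, the equation gives $|\Psi_a+\mu_a\int\Psi_a|\le Cg^*$ for the parent edge $a$, and Lemma 1 applies.

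Finally put $s=Y_{i_0}-Z_{j_0}$. The equation for class $i_0$ gives
$$\Big|s+\int(\theta_{i_0}s^+-\mu_{a_0}s^-)\Big|\le Cg^*.$$
Lemma 1 proves (12).

*Step 2: the cost controls the state.* Put $m'=0$ if $L$ is bounded and $m'=m$ otherwise. We claim that, uniformly over JWC controls and over $T$,
$$\mathbb E\int_0^Te^{-\gamma t}|\xi|^{m'}dt\le C\Big(1+\mathbb E\int_0^Te^{-\gamma t}L(\xi)\,dt\Big).\tag{13}$$
This is trivial for bounded $L$. In the other two cases of Assumption 3, $|\xi(t)|$ is bounded by a polynomial in $t$ and $w^*(t)$ [2, (131)–(132)], which suffices.

Under (L3) we use two deterministic facts, valid on every tree [1, Proposition 1 and Theorem 2]:
$$|X|\le C\Big(w^*+\int(|Y|+|Z|)\Big),\qquad\sum_j\mathcal T_jZ_j=\sum_i\mathcal T_i'Y_i-\sum_i\mathcal T_i''w_i.$$
Each $\mathcal T$ is a finite product of operators $f\mapsto f+c\int f$ with $c\ge0$. Since $Z\ge0$, we have $\mathcal T_jZ_j\ge Z_j$. By Young's inequality these operators are bounded in $\|\cdot\|_T$, uniformly in $T$. Hence $\|Z\|_T\le C(1+\|Y\|_T)$, and then $\|\xi\|_T\le C(1+\|Y\|_T)$. Now (L3) gives (13).

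*Step 3: finite horizons.* Let $V_T$ be the optimal cost on $[0,T]$ over JWC controls. By (12), $V_T\le V<\infty$. Take a control within $1/T$ of $V_T$. By (13) there is $t\in[T/2,T]$ with $e^{-\gamma t}\mathbb E|\xi(t)|^{m'}\le C/T$. Switch to the safe control at time $t$.

By (12), the resulting control has finite norm, and its total cost is at most $V_T+o(1)$ as $T\to\infty$. Hence $V_T\to V$, and $V$ is approached by JWC controls of finite norm. These are N-controls because $\mathcal E_0=\emptyset$. Proposition 6 now gives $\limsup V_{\rm N}^n\le V$.

*Step 4: the JWC lower bound.* Under an admissible JWC policy, write $\xi^n=\Xi(X^n,u^n)$ until the exit from the ball, with $u^n$ progressive. Apply Lemma 4. Drive a JWC control by $\bar W^n$ and $u^n(\cdot-\delta)$, using a fixed element of $\mathbb U$ where the latter is undefined. Call its head-count process $\bar X$.

By Gronwall's inequality and (11),
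$$\sup_{t\le T}|\bar X(t+\delta)-X^n(t)|\to0$$
in probability as $n\to\infty$ and then $\delta\to0$. The function $L\circ\Xi$ is uniformly continuous on compact sets, and the costs on $[0,T+\delta]$ are uniformly integrable by (11) and its diffusion analogue. Therefore $\liminf V^n_{\rm JWC}\ge V_T$. Let $T\to\infty$.

*Step 5: the JWC upper bound.* Fix a JWC control $\xi=\Xi(X,u)$ of finite norm. Approximate $u$ on $[0,T]$ by simple processes, projected onto $\mathbb U$. By Gronwall's inequality and dominated convergence, the corresponding states approximate $\xi$ in $\|\cdot\|_T$.

Implement a simple control in the $n$th system using $(U,W^n)$. Inside the ball, round the queues and idle numbers to integers with the correct totals. Outside it, use any fixed JWC arrangement. By (5), (11) and Gronwall's inequality, the states converge in law, with uniformly integrable $m$th powers. A diagonal choice gives (9).

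Choose $s_n$ as in Proposition 6. After $s_n$, use the safe control inside the ball and any fixed JWC arrangement outside it. Put $g(t)=X^n(s_n)+w^n(t)-w^n(s_n)$, and take suprema from time $s_n$.

Before the first exit time $\tau\ge s_n$, (12) gives $|\xi^n|\le Cg^*$. Since $X^n$ and $g$ have the same jumps, $\alpha\sqrt n\le|X^n(\tau)|\le Cg^*(\tau)$ when $\tau<\infty$. So after $\tau$ we have $|\Psi^n|\le C\sqrt n\le Cg^*$. Lemma 1, applied to the equation for $Y^n_i$, then gives $|Y^n(t)|\le C(1+t-s_n)g^*(t)$.

Thus (10) holds again. The end of the proof of Proposition 6 gives $\limsup V^n_{\rm JWC}\le J(\xi)$, and Step 3 completes the proof. ∎

## 7. Proof of Theorem 3

In all three examples the classes are $1,2$, the pools are $A,B$, and $\nu=(1,1)$.

**(a)** The activities are $1A,2A,2B$. All service and abandonment rates equal 1, and $\lambda=(1,1)$. Then (HT) holds and $2A$ is nonbasic. Under every control $X+\int X=w$, so $X$ is a fixed nondegenerate Ornstein–Uhlenbeck process.

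Given $r=\Psi_{2A}\ge0$, the least possible total queue is
$$g(X,r)=(X_1+r)^++(X_2-r)^+.$$
A P-control attains $\min_rg(X,r)$ at all times, by taking $r=X_1^-\wedge X_2^+$. The regret $g(X,r)-\min_{r'}g(X,r')$ is at least $(1-r)^+$ on $D_1=\{x_1<-1,\ x_2>1\}$. It equals $r$ on $D_2=\{x_1>0,\ x_2<0\}$.

An N-control satisfies $r(t+1)\ge r(t)/e$, and $(1-r)^++r/e\ge1/e$ for all $r\ge0$. Adding the regrets at times $t$ and $t+1$ gives
$$V_{\rm N}-V_{\rm P}\ge e^{-1-2\gamma}\int_0^1\mathbb P\big(X(t)\in D_1,\ X(t+1)\in D_2\big)\,dt>0.$$

**(b)** Keep the same activities and rates, except that $\mu_{2A}=2$ and $\lambda=(1/2,2)$. Then $\psi^\circ=(1/2,1/2,1)$. The graph is a tree of diameter 3 and $\theta_i\le\mu_{ij}$, so Assumptions 1–3 of [2] hold for $L=|y|^2$.

The process $X_1$ is uncontrolled. The total $s=X_1+X_2$ satisfies
$$s=w_1+w_2+\int(X_1-s-Y_1+Z_A).$$
JWC controls have $Y_1-Z_A\le s^+$ and running cost $(s^+)^2$. By scalar comparison, the JWC control with $Y_2=Z_A=0$ minimizes $s$ pathwise. Call its total $s_0$; its cost is $V$.

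Let $\chi(t)=\mathbf 1\{t\le1,\ s_0(t)<0\}$, and use the control
$$Y_1=s^++\varepsilon\chi,\qquad Z_B=s^-+\varepsilon\chi,\qquad Y_2=Z_A=0.$$
It has finite norm by Lemma 1. The difference $D=s_0-s$ solves $D'=-k(t)D+\varepsilon\chi$ with $1\le k(t)\le2$. Hence $D\ge\varepsilon G$, where
$$G(t)=\int_0^te^{-2(t-u)}\chi(u)\,du\in[0,1].$$
When $\chi=1$ we have $s<0$. It follows that
$$|Y|^2\le(s_0^+)^2-2\varepsilon Gs_0^++2\varepsilon^2.$$
By Girsanov's theorem, with positive probability $s_0$ is negative on a subinterval of $[0,1]$ and positive on a later interval. Thus $\mathbb E\int_0^\infty e^{-\gamma t}Gs_0^+\,dt>0$. For small $\varepsilon$ the cost is below $V$, so $V_{\rm N}=V_{\rm P}<V$.

**(c)** Use all four activities, with
$$\mu_{1A}=\mu_{2B}=3,\qquad\mu_{2A}=6,\qquad\mu_{1B}=1,\qquad\lambda=(3/2,6).$$
Let $\theta=\ell=0$, $\gamma=1$ and $x^0=(1,0)$. The constraints in (HT) imply
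$$9=2\lambda_1+\lambda_2=6(\psi^\circ_{1A}+\psi^\circ_{2A})+3(\psi^\circ_{1B}+\psi^\circ_{2B})-\psi^\circ_{1B}.$$
So both pools are full and $\psi^\circ_{1B}=0$. This determines $\psi^\circ$, and (HT) holds.

For a P-control, put $(\bar y,\bar\psi)=\mathbb E\int_0^\infty e^{-t}\xi(t)\,dt\in\mathcal K$. Then $\bar y_i+\sum_j(1+\mu_{ij})\bar\psi_{ij}=x_i^0$. Weighting these equations by $7$ and $4$ gives
$$7\bar y_1+4\bar y_2=7+28\bar z_A+16\bar z_B+2\bar\psi_{1B}\ge7.$$
Hence $V_{\rm P}\ge1$.

Now drop the norm condition. With $s=X_1+X_2$ and $k>0$, use the Lipschitz feedback
$$Y_1=s^+,\qquad Z_B=s^-,\qquad Y_2=Z_A=0,\qquad\Psi_{1B}=3|X_2|+ks^+.$$
The drift of $s$ is $-3X_2-\Psi_{1B}\le-ks^+$. So $s\le s_k$, where $s_k=w_1+w_2-k\int s_k^+$. Lemma 1 gives $k\int s_k^+\le3w^*$. The cost is therefore $O(1/k)$, and the infimum is $0$. ∎
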